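\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Periodic-orbit theory and perturbation theory to all orders in square wells with steps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In an infinite square well with a central step, orbits that reflect once from the step are known to give the leading oscillatory part of second-order perturbation theory (PT). Here the comparison is carried to all orders. The part of the orbit sum of degree $k$ in the reflection coefficient first enters PT at order $2k$. For large quantum number $n$, single reflection orbits dominate every higher even order below $(2/\log 3)\log n$, after which the degrees $3,5,7,\dots$ take over at explicit thresholds. The radius of convergence of PT is found exactly for $n=1$, for all even $n$, and for all large odd $n$. The comparison is then extended to arbitrary piecewise smooth potentials. Whenever one singular point dominates, the radius of convergence is asymptotic to an explicit multiple of $n\log n$, and it is determined to within $o(n)$ by the orbits that reflect from that point.
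\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Trace formulas express a quantum spectrum through the periodic orbits of a classical system \cite{Gutzwiller}. When the potential has a jump, a wave is partly reflected there however short its wavelength, and the sum must include non-Newtonian orbits that turn around at the jump \cite{Couchman}. For some one-dimensional ray-splitting systems such sums give each energy level exactly \cite{BDJ,DJ}, provided that ghost orbits are included at energies below the step \cite{Bhullar}. The same levels can be computed by Rayleigh-Schr\"odinger perturbation theory (PT), so one can ask which orbits produce which terms of the perturbation series.

Timberlake \cite{Timberlake} took up this question for the asymmetric infinite square well (AISW). He showed that the Weyl average and the orbits with one reflection at the step reproduce the second-order correction to leading order in $1/n$, and that orbits with $k$ reflections cannot enter before order $k$. He gave $\alpha/n\ll1$ as the condition for PT to converge, where $\alpha$ is the dimensionless step height, and found numerically that his orbit formula stays accurate far outside that range. He also suggested that other ray-splitting systems should behave similarly. The purpose of this paper is to treat all orders, to find where the series really converges, and to do both for general piecewise smooth wells.

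The radius of convergence has a literature of its own. For a bounded perturbation of a square well, Kato's estimate gives a lower bound proportional to $n$ \cite{Kato}. Meixner and Sch\"afke \cite{MS} proved an upper bound proportional to $n^2$ for the Mathieu equation, and their method has been extended to other potentials and to tridiagonal matrices \cite{DM,ADM}. Volkmer proved quadratic growth for analytic potentials \cite{Volkmer96} and returned to these radii in Ref.~\onlinecite{Volkmer00}. (The latter paper was not available for comparison, so no priority is claimed here for the bare order of magnitude $n\log n$.) With an imaginary step the AISW becomes the $\mathcal{PT}$-symmetric square well, whose levels merge in pairs at critical couplings that have been computed numerically \cite{Znojil,ZL}. Such mergers limit the radius of convergence \cite{KGM}, but a singularity in another direction can lie closer to the origin \cite{FG}. To determine the radius one must control all complex couplings.

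The AISW has hard walls at $x=\pm a$, with potential $0$ for $x<0$ and $V_0$ for $x>0$. For a particle of mass $m$ let $Q=\sqrt{2mE}/\hbar$ and $q=\sqrt{2m(E-V_0)}/\hbar$, and define
\begin{equation}
s=a(Q+q),\qquad d=a(Q-q),\qquad g=sd=\frac{2ma^2V_0}{\hbar^2}=2\alpha .
\end{equation}
Here $s$ is the action across the well in units of $\hbar$, and the reflection coefficient is $r=d/s=g/s^2$. The energy is
\begin{equation}
\label{energy}
E=\frac{V_0}{2}+\frac{\hbar^2}{8ma^2}\,\epsilon,\qquad \epsilon=s^2+\frac{g^2}{s^2}.
\end{equation}
Matching the wave function at $x=0$ shows that the eigenvalues are the zeros of
\begin{equation}
\label{entire}
\cos(Qa)\frac{\sin(qa)}{q}+\cos(qa)\frac{\sin(Qa)}{Q}=\frac{s\sin s-d\sin d}{2aQq},
\end{equation}
which is an entire function of $E$ and $V_0$. They therefore satisfy
\begin{equation}
\label{secular}
s\sin s=d\sin d,\qquad d=g/s .
\end{equation}
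The root that equals $N\equiv n\pi$ at $g=0$ is called $s_n$, and the corresponding value of $\epsilon$ is $\epsilon_n$. In this notation the approximation of Ref.~\onlinecite{Timberlake} is
\begin{equation}
\label{timber}
\epsilon_n^{T}=N^2+\frac{g^2}{N^2}+2(-1)^n\frac{g}{N}\sin\frac{g}{N}.
\end{equation}

Section \ref{pt} gives the exact radius of convergence of PT for the AISW. Section \ref{po} sums the periodic orbits by classes and identifies the class that dominates each order. Section \ref{comparison} gives error bounds for the orbit approximations and compares the ranges of validity of the two theories. Section \ref{general} treats general wells, and Sec.~\ref{conclusion} summarizes the results. The proofs are in the Appendices.

\section{Perturbation theory}
\label{pt}

Equation \ref{secular} and the expression for $\epsilon$ are even in $g$. Apart from the first-order shift $V_0/2$, the perturbation series is therefore
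\begin{equation}
\label{series}
\epsilon_n(g)=N^2+\sum_{p=2,4,\dots}\epsilon_n^{(p)}g^p .
\end{equation}
Let $R_n$ be its radius of convergence. Define $h(y)=y\sinh y$ for $y\ge0$, and for $j\geq1$ let
\begin{equation}
\label{Gdef}
G_j=\max_{j\pi\le s\le(j+1)\pi}\Gamma(s),\qquad \Gamma(s)=s\,h^{-1}\bigl(s|\sin s|\bigr).
\end{equation}
These numbers increase with $j$, because $\Gamma(s+\pi)>\Gamma(s)$ wherever $\sin s\ne0$. Let $j(n)$ be whichever of $n-1$ and $n$ is odd.

Appendix \ref{appradius} proves that
\begin{equation}
\label{radius}
R_n=G_{j(n)}
\end{equation}
\emph{for $n=1$, for every even $n$, and for every sufficiently large odd $n$}. For any remaining odd $n$ it proves $G_{n-1}\le R_n\le G_n$. It also shows that
\begin{equation}
\label{Gasym}
G_j=\left(j+\tfrac12\right)\pi\,W\bigl((2j+1)\pi\bigr)+O\!\left(\frac{\log^2j}{j}\right),
\end{equation}
where $W$ is the Lambert function, defined by $W(x)e^{W(x)}=x$. The absolute error in this formula tends to zero. Since $W(x)\sim\log x$, the series converges up to $\alpha\sim(\pi/2)\,n\log n$. The ratio $\alpha/n$ can thus be arbitrarily large inside the domain of convergence.

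For odd $j$, $G_j$ is the largest value of $|g|$ on the imaginary axis for which Eq.~\ref{secular} has a real root between $j\pi$ and $(j+1)\pi$. Hence $G_1/2,G_3/2,\dots$ are the critical couplings of the $\mathcal{PT}$-symmetric well. The values reported in Ref.~\onlinecite{ZL} now give the radius in $\alpha$ as about $4.475$ for $n=1,2$ and $12.802$ for $n=4$.

\section{Periodic-orbit theory}
\label{po}

For levels above the step, the formula of Dabaghian and Jensen \cite{DJ} can be written
\begin{equation}
\label{DJ}
s_n=N-\frac1\pi\im\int_{N-\pi/2}^{N+\pi/2}\Sigma\,ds,\qquad
\Sigma=\sum_{P}\sum_{\nu\ge1}\frac{A_P^\nu}{\nu}e^{i\nu s_P}.
\end{equation}
A primitive orbit $P$ is a cyclic word in the letters $L$ and $R$, which stand for round trips in the two halves of the well and carry actions $s+d$ and $s-d$. The weight $A_P$ has a factor $-1$ for each wall, $r$ or $-r$ for each reflection on the left or right of the step, and $t=\sqrt{1-r^2}$ for each transmission.

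\subsection{Classes of orbits}

A closed orbit crosses the step an even number of times, so each weight is a polynomial in $r$. Define \emph{class $k$} to be the part of $\Sigma$ of degree $k$ in $r$. It consists of the orbits with $k$ reflections, taken with $t=1$, together with the transmission losses of the same degree from orbits with $k-2,k-4,\dots$ reflections. This grouping differs from that of Ref.~\onlinecite{Timberlake} in where the losses are counted. Class 1 contains only single reflection orbits.

Ordered by word length, the orbit sum is $\Sigma=\sum_{l\ge1}\mathrm{tr}\,S^l/l=-\log\det(1-S)$, where
\begin{equation}
S=\begin{pmatrix}-re^{i(s+d)}&-te^{i(s+d)}\\-te^{i(s-d)}&re^{i(s-d)}\end{pmatrix}.
\end{equation}
The sum converges when $s$ is given a positive imaginary part with $r$ and $d$ held fixed. Since
\begin{equation}
\det(1-S)=(1-e^{2is})(1-\lambda),\qquad \lambda=\frac{r\sin d}{\sin s}=\frac{d\sin d}{s\sin s},
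\end{equation}
class $k\ge1$ sums to $\lambda^k/k$. The imaginary part of class 0 is odd about $s=N$ and drops out of Eq.~\ref{DJ}. For the other classes the path of integration passes above the pole at $s=N$, and taking the imaginary part extracts the residue. This gives
\begin{equation}
\label{sseries}
s_n=N+\sum_{k\ge1}\delta_{n,k},\qquad \delta_{n,k}=\frac1k\Res_{s=N}\lambda^k .
\end{equation}
The corresponding expansion of the energy is
\begin{equation}
\label{eseries}
\epsilon_n=N^2+\frac{g^2}{N^2}+\sum_{k\ge1}\epsilon_{n,k},\qquad
\epsilon_{n,k}=\frac2k\Res_{s=N}\left(s-\frac{g^2}{s^3}\right)\lambda^k ,
\end{equation}
in which the first two terms come from the Weyl average. These are Lagrange inversion series, a device that has been used before for quantum graph spectra \cite{DB}. Appendix \ref{appconv} derives them directly from Eq.~\ref{secular}, so no result below depends on rearranging the orbit sum.

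\subsection{Contributions to each order}

Write $(d\sin d)^k=\sum_pb_{k,p}d^p$. Only even $p\ge2k$ occur, and for these
\begin{equation}
\label{bkp}
b_{k,p}=\frac{(-1)^{p/2-k}}{2^k(p-k)!}\sum_{j=0}^k(-1)^j\binom kj(k-2j)^{p-k}.
\end{equation}
Expanding Eq.~\ref{eseries} in $g$ expresses every PT coefficient of every level as a finite sum over classes:
\begin{equation}
\label{allorders}
\epsilon_n^{(p)}=\frac{\delta_{p2}}{N^2}+\sum_{k=1}^{p/2}\epsilon_{n,k}^{(p)},\qquad
\epsilon_{n,k}^{(p)}=\frac2k\Res_{s=N}\frac{b_{k,p}\,s^2-b_{k,p-2}}{s^{p+k+1}\sin^ks},
\end{equation}
where $\delta_{p2}$ is the Kronecker symbol. Class $k$ does not enter before order $2k$, so \emph{the first $K$ classes reproduce PT exactly through order $2K+1$}. The coefficient $\epsilon_{n,k}^{(2k)}$ never vanishes (App.~\ref{appdom}). The first two coefficients are
\begin{equation}
\epsilon_n^{(2)}=\frac{1+2(-1)^n}{N^2},\qquad
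\epsilon_n^{(4)}=-\frac{(-1)^n}{3N^4}-\frac{5+2(-1)^n}{N^6}.
\end{equation}
In particular, the $O(1/n^3)$ remainder in the second-order correction of Ref.~\onlinecite{Timberlake} is zero.

\subsection{The dominant class}
\label{dominant}

Define the increasing sequence
\begin{equation}
\beta_k=\frac{2}{\log(1+2/k)},\qquad k=1,3,5,\dots,
\end{equation}
which begins $1.82,\ 3.92,\ 5.94$. Let $n\to\infty$, and let the even order $p\ge4$ vary in any way such that $p/\log n\to c$. Appendix \ref{appdom} proves that
\begin{equation}
\label{stair}
\frac{\epsilon_{n,k}^{(p)}}{\epsilon_n^{(p)}}\to1\quad\text{if}\quad
\begin{cases}k=1\text{ and }0\le c<\beta_1,\text{ or}\\ k\ge3\text{ is odd and }\beta_{k-2}<c<\beta_k.\end{cases}
\end{equation}
Single reflection orbits therefore dominate every fixed even order beyond the second. They continue to do so until $p\approx1.82\log n$, where class 3 replaces them. Away from the thresholds no even class dominates.

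\section{Comparison of approximations and exact energies}
\label{comparison}

Let $g>0$ and suppose that
\begin{equation}
\label{rhat}
\hat r\equiv\frac{g}{(N-\pi/2)^2}<1 .
\end{equation}
This says that the whole range of integration in Eq.~\ref{DJ} lies above the step. Appendix \ref{appconv} shows that Eqs.~\ref{sseries} and \ref{eseries} then converge, and that for every $K\ge0$
\begin{equation}
\label{serror}
\left|s_n-N-\sum_{k=1}^K\delta_{n,k}\right|\le\frac{\hat r^{K+1}}{(K+1)(1-\hat r)^2}.
\end{equation}
For the approximation in Eq.~\ref{timber} it follows that
\begin{equation}
\label{terror}
|\epsilon_n-\epsilon_n^T|\le\hat r^2\left[\frac{N}{(1-\hat r)^2}+2N\hat r+\pi^2\right].
\end{equation}
For small $\hat r$ the level spacing is about $2\pi N$, so the error is a vanishing fraction of the spacing whenever $\alpha/n^2\to0$. The sum over classes converges for steps of order $n^2$, while PT converges only for steps of order $n\log n$. This accounts for the advantage of periodic-orbit theory observed in Ref.~\onlinecite{Timberlake}.

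The example studied there has $\alpha=450$, or $g=900$, and ten levels lie below the step. Equation \ref{rhat} holds for all $n\ge11$. The range of PT can be found by hand from $h(4.45)\approx190.5$ and $h(4.5)\approx202.5$. First, $G_{64}\ge\Gamma(64.5\pi)>4.45\times64.5\pi>900$. Second, $\Gamma(s)<4.5s\le900$ for $63\pi\le s\le200$. For $200\le s\le64\pi$ one has $|\sin s|<0.88$, so $\Gamma(s)<4.45s<900$. Thus $G_{63}<900<G_{64}$. By Sec.~\ref{pt}, the perturbation series diverges for every $n\le64$ and converges for every $n\ge65$.

\section{Other ray-splitting wells}
\label{general}

Now choose units in which the eigenvalue problem is
\begin{equation}
\label{gen}
-\psi''+zv(x)\psi=E\psi,\qquad\psi(0)=\psi(\pi)=0 .
\end{equation}
The function $v$ is real, and a constant is subtracted so that its mean $\langle v\rangle$ vanishes. It is infinitely differentiable except at points $0<x_1<\dots<x_J<\pi$, where all derivatives have one-sided limits. Let $l_j\ge0$ be the order of the lowest derivative that jumps at $x_j$, and define
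\begin{equation}
\Delta_j=v^{(l_j)}(x_j+)-v^{(l_j)}(x_j-),\qquad U(x)=\int_0^xv(x')\,dx',\qquad U_j=U(x_j).
\end{equation}
The perturbation series is $E_n(z)=n^2+\sum_{p\ge1}E_n^{(p)}z^p$, and its radius of convergence is denoted $R_n(v)$. It is convenient to put $w=z/n$. The results of this section are proved in App.~\ref{appgen}.

\subsection{Single reflection orbits}

At the $n$th level, the orbit that runs between the left wall and $x_j$ has action approximately $2nx_j-wU_j$. Uniformly for $w$ in any bounded subset of the complex plane,
\begin{equation}
\label{genenergy}
E_n=n^2+\frac{w^2}{4}\langle v^2\rangle+\frac{w}{2\pi}\sum_{j:\,l_j=0}\Delta_j\sin(2nx_j-wU_j)+O\!\left(\frac1n\right).
\end{equation}
The first two terms come from the Weyl average, and the sum has one single reflection term for each step. Cauchy's estimate then gives, for every fixed $p\ge1$,
\begin{equation}
\label{gencoef}
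n^pE_n^{(p)}=\frac{\langle v^2\rangle}{4}\delta_{p2}+\frac{1}{2\pi(p-1)!}\sum_{j:\,l_j=0}\Delta_jU_j^{p-1}\sin\!\left(2nx_j-\frac{(p-1)\pi}{2}\right)+O\!\left(\frac1n\right).
\end{equation}
This confirms, for one-dimensional wells and at every order, the role of single reflection orbits anticipated in Ref.~\onlinecite{Timberlake}.

\subsection{Radius of convergence}

The reflection coefficient at $x_j$ has size $|z\Delta_j|/(2n)^{l_j+2}$ \cite{Berry}. For complex $z$ the action is complex, and it can amplify this coefficient by $e^{|U_j\im w|}$. The product first becomes of order one when $|w|\approx\Lambda\log n$, where
\begin{equation}
\Lambda=\min_j\frac{l_j+1}{|U_j|}.
\end{equation}
Set $\Lambda=\infty$ if every $U_j$ vanishes or if $J=0$. For every $v$ of the kind described,
\begin{equation}
\label{genlower}
\liminf_{n\to\infty}\frac{R_n(v)}{n\log n}\ge\Lambda .
\end{equation}

Suppose that $\Lambda<\infty$. Among the points that attain the minimum, call those with the smallest $l_j$ \emph{dominant}. They share the values $l=l_j$ and $u=|U_j|$. Generically there is only one. \emph{If there is one dominant point, located at $x=\mu\pi$ and with jump $\Delta$, then}
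\begin{equation}
\label{gensharp}
R_n(v)=\frac nu\,W\!\left(\frac{2^{l+2}\,u\,n^{l+1}}{|\Delta|\,\mu^\mu(1-\mu)^{1-\mu}}\right)+o(n).
\end{equation}
Nothing else about the potential matters at this accuracy. For the AISW one has $l=0$, $\Delta=1$, $\mu=1/2$, $u=\pi/4$ and $g=\pi^2z/4$. Equation \ref{gensharp} then gives $R_n=n\pi W(2n\pi)+o(n)$, in agreement with the independently derived Eqs.~\ref{radius} and \ref{Gasym}.

When there are several dominant points their orbits interfere. Let $\varepsilon_j$ be the sign of $U_j$ and define
\begin{equation}
C_n=\sum_{j\ \mathrm{dominant}}\varepsilon_j\Delta_je^{i\varepsilon_j\varphi_j},\qquad\varphi_j=2nx_j+\frac{l_j\pi}{2}.
\end{equation}
Along any sequence of levels on which $|C_n|$ is bounded away from zero,
\begin{equation}
\label{gentie}
R_n(v)=\Lambda\,n\log n+O(n\log\log n).
\end{equation}

If $v$ is piecewise constant, the dominant points are global maxima or minima of $U$, and $\varepsilon_j\Delta_j<0$ at each of them. By Dirichlet's approximation theorem there are infinitely many $n$ for which all the factors $e^{2inx_j}$ are close to $1$, so Eq.~\ref{gentie} applies to these levels. Hence \emph{every} nonzero piecewise constant $v$ of mean zero satisfies
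\begin{equation}
\label{staircase}
\liminf_{n\to\infty}\frac{R_n(v)}{n\log n}=\frac{1}{\max_x|U(x)|}.
\end{equation}

The condition on $C_n$ cannot be dropped. Place two copies of the AISW profile side by side between hard walls, so that $C_n=0$ for odd $n$. If $T$ is the transfer matrix of one copy, the eigenvalues are the zeros of $(T^2)_{12}=T_{12}\,\mathrm{tr}\,T$. The odd levels solve $\mathrm{tr}\,T=0$, which is $s^2\cos s=d^2\cos d$. On the lines $\re s=(n\pm1)\pi/2$ one has $|s^2\cos s|\ge|s|^2$, while $|d^2\cos d|\le|d|^2\cosh|d|$. By Rouch\'e's theorem these levels are analytic up to $|d|\sim2\log n$. Since $|d|\sim u|w|$, their radius is asymptotically at least $2\Lambda n\log n$.

\section{Conclusion}
\label{conclusion}

In the AISW the relation between periodic orbits and PT can be stated at every order. Class $k$ enters at order $2k$, and the class that dominates order $p$ is an odd number close to $p/\log n$. The sum over classes converges geometrically under the condition in Eq.~\ref{rhat}. Its re-expansion in powers of the step height converges only up to $\alpha\sim(\pi/2)n\log n$, because a power series is also sensitive to imaginary step heights, for which the reflected orbits are exponentially amplified.

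The same mechanism operates in general piecewise smooth wells. Single reflection orbits and the Weyl average give the $n^{-p}$ term at each order $p$, and the most strongly amplified orbit fixes the radius of convergence through Eq.~\ref{gensharp}.

Some cases remain open. For small odd $n\ge3$ the radius in the AISW is only bracketed. For general wells only a lower bound is proved when $\Lambda=\infty$ or when the dominant orbits cancel. Ray-splitting systems in more than one dimension have not been considered.

\appendix

\section{Radius of convergence in the AISW}
\label{appradius}

\subsection{Lower bound}

The argument extends the real separating points of Refs.~\onlinecite{BDJ,DJ} to lines in the complex plane. For complex $V_0$ choose $\re Q\ge0$ and $\re q\ge0$. Then $\re s$ is a continuous function of $(E,V_0)$. Multiplying the Schr\"odinger equation by $\psi^*$ and integrating shows that every eigenvalue has $|\im E|\le|V_0|$ and $\re E\ge-|V_0|$. The eigenvalues with $\re s\le\sigma$ therefore stay bounded when $g$ does.

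Say that $\sigma>0$ \emph{separates up to $G$} if Eq.~\ref{secular} has no solution with $\re s=\sigma$ and $|g|<G$. In that case the number of zeros of the entire function in Eq.~\ref{entire} with $\re s<\sigma$, counted with multiplicity, is constant on the disk $|g|<G$. Suppose that such a $\sigma$ exists in each of the intervals $(N-\pi,N)$ and $(N,N+\pi)$. At $g=0$, and hence throughout the disk, exactly one simple zero lies between the two lines. By the implicit function theorem it is analytic in $g$, so $R_n\ge G$. For $n=1$ only the second line is needed.

Let $\sigma_j$ be a point where the maximum in Eq.~\ref{Gdef} is attained. If $\re s=\sigma_j$ and $|g|<G_j$, then $|d|<G_j/\sigma_j$ and
\begin{equation}
|d\sin d|\le h(|d|)<h(G_j/\sigma_j)=\sigma_j|\sin\sigma_j|\le|s\sin s| .
\end{equation}
So $\sigma_j$ separates up to $G_j$. Since the $G_j$ increase, $R_1\ge G_1$ and $R_n\ge G_{n-1}$ for $n\ge2$.

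\subsection{Upper bound}

Put $g=i\gamma$ with $0\le\gamma<R_n$. The series in Eq.~\ref{series} is real there. The positive number $s(\gamma)$ defined by $2s^2=\epsilon_n+(\epsilon_n^2+4\gamma^2)^{1/2}$ is real analytic in $\gamma$ and coincides with $s_n$ for small $\gamma$. By analytic continuation it satisfies Eq.~\ref{secular}, which now reads
\begin{equation}
-s\sin s=h(\gamma/s).
\end{equation}
Thus $\sin s<0$ for $\gamma>0$. Since $s(0)=n\pi$, continuity confines $s$ to the interval $(j\pi,(j+1)\pi)$ with $j=j(n)$. Hence $\gamma=\Gamma(s)\le G_{j(n)}$, and so $R_n\le G_{j(n)}$. Together with the lower bound this proves Eq.~\ref{radius} for $n=1$ and for even $n$, and it proves $G_{n-1}\le R_n\le G_n$ for odd $n\ge3$.

\subsection{Large quantum numbers}

Let $\sigma=(j+1/2)\pi$ and $y_0=h^{-1}(\sigma)$. From $y_0e^{y_0}=2\sigma/(1-e^{-2y_0})$ and $0<xW'(x)<1$ it follows that
\begin{equation}
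y_0=W(2\sigma)+O(\sigma^{-2}\log^2\sigma).
\end{equation}
Clearly $G_j\ge\Gamma(\sigma)=\sigma y_0$. Write $\sigma_j=\sigma+x$ and $G_j=\sigma_jy$. For large $j$ one has $1\le y=O(\log j)$, and
\begin{equation}
\log h(y)-\log h(y_0)=\log(1+x/\sigma)+\log\cos x\le|x|/\sigma-x^2/2 .
\end{equation}
Since $1<(\log h)'<3$ on $[1,\infty)$, this gives $y-y_0\le|x|/\sigma-x^2/6$. Therefore
\begin{equation}
G_j-\sigma y_0=\sigma(y-y_0)+xy\le(1+y)|x|-\frac{\sigma x^2}{6}\le\frac{3(1+y)^2}{2\sigma},
\end{equation}
which proves Eq.~\ref{Gasym}.

It remains to show that $\sigma=N-\pi/2$ separates up to $G_n$ for all large odd $n$. Suppose instead that Eq.~\ref{secular} has a solution $s=\sigma+i\tau$ with $|g|<G_n$ for infinitely many odd $n$. On this line $\sin s=\cosh\tau$. Also $|d|\le Y\equiv G_n/\sigma$, and Eq.~\ref{Gasym} gives $Y\cosh Y=\sigma[1+O(n^{-1}\log n)]$. From $\sigma\cosh\tau\le|d\sin d|\le Y\cosh(\im d)$ it follows that
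\begin{equation}
1\le\cosh\tau\le\left[1+O\!\left(\frac{\log n}{n}\right)\right]\frac{\cosh(\im d)}{\cosh Y}.
\end{equation}
Hence $\tau\to0$ and $Y-|\im d|=O(n^{-1}\log n)$. Then $(\re d)^2\le Y^2-(\im d)^2\to0$ while $|\im d|\to\infty$, so the argument of $d\sin d$ tends to $\pi$ modulo $2\pi$. The argument of $s\sin s$ tends to $0$. This contradiction completes the proof of Eq.~\ref{radius}.

\section{Sums over classes of orbits}

\subsection{Convergence and error bounds}
\label{appconv}

Take a simple closed contour in $\re s>0$ that encloses $N$ and no other multiple of $\pi$, and on which $|\lambda|<1$. By Rouch\'e's theorem it encloses exactly one root $s_*$ of Eq.~\ref{secular}. For any function $\phi$ analytic in $\re s>0$, the argument principle and an integration by parts give
\begin{equation}
\label{lagrange}
\phi(s_*)-\phi(N)=-\frac1{2\pi i}\oint\phi'\log(1-\lambda)\,ds=\sum_{k\ge1}\frac1k\Res_{s=N}\phi'\lambda^k .
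\end{equation}
For small complex $g$ the circle $|s-N|=1$ is such a contour and $s_*=s_n$. The choices $\phi=s$ and $\phi=s^2+g^2/s^2$ give Eqs.~\ref{sseries} and \ref{eseries}. The convergence is uniform in $g$, which justifies Eq.~\ref{allorders}.

Now let $g>0$ and $\hat r<1$. In the strip $|\re s-N|\le\pi/2$, with $\tau=\im s$, one has $|d/s|\le\hat r$ and $|\im d|=g|\tau|/|s|^2\le\hat r|\tau|$. Hence
\begin{equation}
|\lambda|\le\hat r\,\frac{\cosh(\hat r\tau)}{|\sin s|}.
\end{equation}
On the edges of the strip $|\sin s|=\cosh\tau$, and everywhere $|\sin s|\ge\sinh|\tau|$. So $|\lambda|\le\hat r$ on the boundary of a tall rectangle, and Eq.~\ref{lagrange} applies. The unique root in the strip is real by symmetry, and it is an eigenvalue because $s_*^2>g$ implies $Qq\ne0$. It moves continuously to $N$ as $g$ decreases to zero. Levels do not cross for real $g$, so $s_*=s_n$.

Letting the height of the rectangle tend to infinity gives
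\begin{equation}
|\delta_{n,k}|\le\frac{\hat r^k}{\pi k}\int_{-\infty}^\infty\frac{\cosh(\hat r\tau)}{\cosh\tau}\,d\tau=\frac{\hat r^k}{k\cos(\pi\hat r/2)}\le\frac{\hat r^k}{k(1-\hat r)} .
\end{equation}
Summing over $k>K$ proves Eq.~\ref{serror}.

To obtain Eq.~\ref{terror}, let $\delta=s_n-N$ and $r_0=g/N^2\le\hat r$, so that $\delta_{n,1}=(-1)^nr_0\sin(g/N)$. Taylor's theorem for $\epsilon(s)$ gives
\begin{equation}
\epsilon_n-\epsilon_n^T=2N(1-r_0^2)(\delta-\delta_{n,1})-2Nr_0^2\delta_{n,1}+\tfrac12\epsilon''\delta^2 ,
\end{equation}
where $\epsilon''=2+6g^2/s^4\le8$ is evaluated between $N$ and $s_n$. Equation \ref{secular} gives $|\sin\delta|\le\hat r$, so $|\delta|\le\pi\hat r/2$. Equation \ref{serror} with $K=1$ bounds the first term, and Eq.~\ref{terror} follows.

\subsection{The dominant class}
\label{appdom}

The residues in Eq.~\ref{allorders} have the form
\begin{equation}
\label{res}
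\Res_{s=N}\frac{s^{-M}}{\sin^ks}=(-1)^{nk}N^{-M}\Res_{x=0}\frac{(1+x/N)^{-M}}{\sin^kx},\qquad M>0 .
\end{equation}
The function $(x/\sin x)^k$ is even, and all of its even Taylor coefficients are positive. Only the powers $x^{k-1},x^{k-3},\dots$ of the numerator contribute, and they contribute with a common sign. The residue is therefore never zero, which shows that $\epsilon_{n,k}^{(2k)}\ne0$. For fixed $k$ and $M/N\to0$, the last residue in Eq.~\ref{res} tends to a positive constant if $k$ is odd and is $O(M/N)$ if $k$ is even.

By passing to subsequences it suffices to prove Eq.~\ref{stair} for $p$ fixed and for $p\to\infty$. For fixed $p$, class 1 contributes a term of exact order $N^{-p}$, and each of the finitely many other classes contributes $O(N^{-p-2})$. This settles the first case.

Now let $p\to\infty$ with $p/\log N\to c$. For fixed $k$ the terms $j=0$ and $j=k$ dominate Eq.~\ref{bkp}. Thus $|b_{k,p}|\sim2^{1-k}k^{p-k}/(p-k)!$ and $b_{k,p-2}/b_{k,p}=O(p^2)$. Fixed powers of $p$ are $N^{o(1)}$ and $k^p=N^{c\log k+o(1)}$. With $F(k)=1-k+c\log k$, Eqs.~\ref{allorders} and \ref{res} give
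\begin{equation}
\label{sizes}
p!\,N^p|\epsilon_{n,k}^{(p)}|\ \begin{cases}=N^{F(k)+o(1)},&k\text{ odd},\\ \le N^{F(k)-1+o(1)},&k\text{ even}.\end{cases}
\end{equation}
Since $F(k+2)-F(k)=2(c/\beta_k-1)$, the value of $k$ named in Eq.~\ref{stair} is the unique maximizer of $F$ over odd integers. The maximum is at least $F(1)=0$. An even class has a strictly smaller exponent, because $F(k)-1<F(k+1)$ if $c>0$ and $F(k)-1<0$ if $c=0$.

The high classes must be bounded together. Fix an integer $K>c$ so large that it exceeds the maximizer and $F(K)<0$, and put $\rho=p/K$. For $|g|\le N\rho$ and $|s-N|=1$ one has $|d|\le\rho+1$ when $n$ is large. Hence $|\lambda|\le C\rho e^\rho/N$, which tends to zero because $K>c$. It follows that
\begin{equation}
\Bigl|\sum_{k\ge K}\epsilon_{n,k}(g)\Bigr|\le C'N^{1-K}\rho^Ke^{p}.
\end{equation}
Cauchy's estimate on $|g|=N\rho$ and Stirling's formula now give
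\begin{equation}
p!\,N^p\Bigl|\sum_{k\ge K}\epsilon_{n,k}^{(p)}\Bigr|\le C'N^{1-K}\rho^KK^p\,\frac{p!\,e^p}{p^p}=N^{F(K)+o(1)} .
\end{equation}
This is negligible compared with the largest term in Eq.~\ref{sizes}, which proves Eq.~\ref{stair}.

\section{Piecewise smooth potentials}
\label{appgen}

\subsection{The secular function}

Write $E=\kappa^2$ with $\kappa=n+\eta/\pi$, and recall that $z=nw$. Fix any $B>0$ and consider complex $\eta$ and $w$ with $|\eta|\le B$ and $|w|\le B\log n$, for large $n$. The symbol $\tilde O(y)$ denotes a quantity bounded by $C(1+|w|)^Cy$, with $C$ depending only on $v$ and $B$. Define
\begin{equation}
\theta_j=\frac{2x_j}{\pi}-1,\qquad X_j=\frac{(1+|w|)\,e^{|U_j\im w|}}{n^{l_j+1}},\qquad X=\sum_jX_j .
\end{equation}
It will be shown that the eigenvalues in this region are the zeros of an analytic function $D_n(\eta,w)$ which, wherever $X\le B$, satisfies
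\begin{align}
D_n={}&\sin\!\left(\eta-\frac{\pi\langle v^2\rangle w^2}{8n}\right)-\sum_j\frac{w\Delta_j}{2^{l_j+2}n^{l_j+1}}\sin(\varphi_j-wU_j+\theta_j\eta)\nonumber\\
&+O\Bigl(\sum_{i<j}X_iX_j\Bigr)+\tilde O\!\left(\frac Xn+\frac1{n^2}\right).\label{Dn}
\end{align}
The method is the decomposition into right- and left-moving waves that underlies the Bremmer series \cite{Bremmer}. WKB waves of high order are used, so that reflection from the smooth parts of $v$ stays negligible even after amplification.

On each smooth piece define
\begin{equation}
f_0^\pm=\frac{zv}{\pm2i\kappa},\qquad f_{\nu+1}^\pm=-(f_\nu^\pm)'-\sum_{\nu'=0}^\nu f_{\nu'}^\pm f_{\nu-\nu'}^\pm,\qquad y_\pm=\pm i\kappa+\sum_{\nu=0}^M\frac{f_\nu^\pm}{(\pm2i\kappa)^\nu},
\end{equation}
where the integer $M$ exceeds both $\max_jl_j$ and $B\max|U|+2$. Each $f_\nu^\pm$ and each of its derivatives is $\tilde O(1)$. The recursion cancels successive powers of $1/\kappa$ in the Riccati equation, leaving
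\begin{equation}
e_\pm\equiv y_\pm'+y_\pm^2+\kappa^2-zv=\tilde O(n^{-M}).
\end{equation}
Since $f_1^++f_1^-=z^2v^2/(2\kappa^2)$,
\begin{equation}
\label{Phi}
\Phi(x)\equiv\frac1{2i}\int_0^x(y_+-y_-)\,dx'=\kappa x-\frac{zU(x)}{2\kappa}-\frac{z^2}{8\kappa^3}\int_0^xv^2\,dx'+\tilde O(n^{-2}).
\end{equation}
In particular $2\Phi(x)=2nx+2\eta x/\pi-wU(x)+\tilde O(1/n)$.

Because $y_+-y_-=2i\kappa+\tilde O(1)$ does not vanish, any solution of Eq.~\ref{gen} can be written uniquely as
\begin{equation}
\psi=A_++A_-,\qquad\psi'=y_+A_++y_-A_-,\qquad A_\pm=a_\pm(x)\exp\int_0^xy_\pm\,dx' .
\end{equation}
On a smooth piece the differential equation becomes
\begin{equation}
A_\pm'-y_\pm A_\pm=\mp\frac{e_+A_++e_-A_-}{y_+-y_-}.
\end{equation}
The resulting linear system for $(a_+,a_-)$ has coefficients of size $\tilde O(n^{-M})$ multiplied by $1$ or $e^{\pm2i\Phi}$, and $|e^{\pm2i\Phi}|\le Cn^{B\max|U|}$. By the choice of $M$, the propagator across each piece is the identity plus $O(n^{-2})$.

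Let $[y_\pm]$ be the jump of $y_\pm$ at $x_j$, and put $r_j^\pm=\pm[y_\pm]/(y_+-y_-)$ with the denominator evaluated at $x_j+$. Continuity of $\psi$ and $\psi'$ multiplies the column $(a_+,a_-)$ by
\begin{equation}
\label{jump}
\begin{pmatrix}1-r_j^+&r_j^-e^{-2i\Phi(x_j)}\\r_j^+e^{2i\Phi(x_j)}&1-r_j^-\end{pmatrix}.
\end{equation}
By induction, $f_\nu^\pm$ equals $(-1)^\nu$ times the $\nu$th derivative of $f_0^\pm$, plus a polynomial in derivatives of lower order. So $f_\nu^\pm$ is continuous at $x_j$ for $\nu<l_j$, and for $\nu=l_j$ it jumps by $(-1)^{l_j}z\Delta_j/(\pm2i\kappa)$. Therefore
\begin{equation}
r_j^\pm=-\frac{w\Delta_j\,e^{\pm il_j\pi/2}}{2^{l_j+2}n^{l_j+1}}+\tilde O(n^{-l_j-2}).
\end{equation}
In every case $r_j^+-r_j^-=\tilde O(n^{-2})$. After division by the nonzero factor $1-r_j^+$, the matrix in Eq.~\ref{jump} has diagonal entries $1+\tilde O(n^{-2})$. Its lower and upper off-diagonal entries are
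\begin{equation}
\chi_j^\pm=-\frac{w\Delta_j}{2^{l_j+2}n^{l_j+1}}\,e^{\pm i(\varphi_j-wU_j+2\eta x_j/\pi)}+\tilde O(X_j/n),
\end{equation}
and both are $O(X_j)$.

The solution with $\psi(0)=0$ starts from $(a_+,a_-)=(1,-1)$. When $X\le B$ all the normalized matrices are bounded, and multiplying them out gives
\begin{equation}
a_+(\pi)=1-\sum_j\chi_j^-,\qquad a_-(\pi)=-1+\sum_j\chi_j^+,
\end{equation}
with errors $O(\sum_{i<j}X_iX_j)+\tilde O(n^{-2})$. The condition $\psi(\pi)=0$ is the vanishing of
\begin{equation}
D_n\equiv\frac{(-1)^n}{2i}\left[a_+(\pi)e^{i\Phi(\pi)}+a_-(\pi)e^{-i\Phi(\pi)}\right].
\end{equation}
Since $U(\pi)=0$, Eq.~\ref{Phi} gives $\Phi(\pi)=n\pi+\eta-\pi\langle v^2\rangle w^2/(8n)+\tilde O(n^{-2})$. Substitution yields Eq.~\ref{Dn}.

\subsection{Energies and the lower bound}
\label{applower}

The following consequence of Rouch\'e's theorem is used several times. Take a fixed contour that encloses $\eta=0$ and no other zero of $\sin\eta$. If $|D_n-\sin\eta|<|\sin\eta|$ on it for all $|w|\le\rho$, then $D_n$ has exactly one zero $\eta_n(w)$ inside. This zero is analytic on the closed disk and vanishes at $w=0$. So it represents $E_n$, and $R_n(v)>n\rho$.

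For bounded $w$ one has $X=O(1/n)$, and the contour $|\eta|=1$ can be used. Equation \ref{Dn} gives first $\eta_n=O(1/n)$ and then
\begin{equation}
\eta_n=\frac{\pi\langle v^2\rangle w^2}{8n}+\frac{w}{4n}\sum_{j:\,l_j=0}\Delta_j\sin(2nx_j-wU_j)+O(n^{-2}).
\end{equation}
This proves Eq.~\ref{genenergy}.

If $\Lambda=\infty$, then $X\to0$ and $D_n=\sin\eta+o(1)$ on $|w|\le B\log n$. Since $B$ is arbitrary, Eq.~\ref{genlower} follows.

If $\Lambda<\infty$, define $\rho_n(b)$ for $b>0$ by $\rho e^{u\rho}=2^{l+3}n^{l+1}b$, that is,
\begin{equation}
\label{rho}
\rho_n(b)=u^{-1}W\bigl(2^{l+3}u\,n^{l+1}b\bigr).
\end{equation}
For fixed $b$ and $b'$,
\begin{equation}
\label{rhoprop}
\rho_n(b)=\Lambda\log n+O(\log\log n),\qquad\rho_n(b)-\rho_n(b')\to u^{-1}\log(b/b').
\end{equation}
On the disk $|w|\le\rho=\rho_n(b)$ a dominant point has $X_j\le2^{l+4}b$ for large $n$. Any other point has
\begin{equation}
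X_j=O\bigl(n^{\Lambda|U_j|-l_j-1}\rho^{1-|U_j|/u}\bigr)\to0 ,
\end{equation}
because either the exponent of $n$ is negative, or it is zero and $|U_j|>u$. For small $b$, Eq.~\ref{Dn} therefore gives $D_n=\sin\eta+O(b)+o(1)$ on $|\eta|\le1$. It follows that for small fixed $b$ and large $n$
\begin{equation}
\label{small}
R_n(v)>n\rho_n(b),\qquad|\eta_n(w)|\le Cb\quad\text{for }|w|\le\rho_n(b),
\end{equation}
with $C$ independent of $b$. This completes the proof of Eq.~\ref{genlower}.

\subsection{One dominant point}

Drop the index of the dominant point, so that $\theta=2\mu-1\in(-1,1)$. Replacing $(v,z)$ by $(-v,-z)$ if necessary, assume that $U=u$ there. All products $X_iX_j$ with $i\ne j$ now tend to zero. For any fixed $b$, on $|w|\le\rho_n(b)$ and for bounded $\eta$,
\begin{equation}
\label{Done}
D_n=\sin\eta-\xi_+e^{i\theta\eta}-\xi_-e^{-i\theta\eta}+o(1),\qquad\xi_\pm(w)=\pm\frac{w\Delta\,e^{\pm i(\varphi-wu)}}{i\,2^{l+3}n^{l+1}} .
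\end{equation}
Here $|\xi_\pm|\le|\Delta|b$, and at each $w$ one of the two is $O(n^{-1}\log n)$.

Let $\Xi(\eta)=e^{-i\theta\eta}\sin\eta$. On the lines $\eta=\pm\pi/2+i\tau$ its modulus is $e^{\theta\tau}\cosh\tau$. This is smallest at $\tanh\tau_0=-\theta$, where it equals
\begin{equation}
\xi_c=(1+\theta)^{-(1+\theta)/2}(1-\theta)^{-(1-\theta)/2}=\frac{1}{2\mu^\mu(1-\mu)^{1-\mu}} .
\end{equation}
This value is even in $\theta$, and $|\Xi|\to\infty$ as $|\im\eta|\to\infty$. So there is a rectangle $|\re\eta|\le\pi/2$, $|\im\eta|\le\tau_1$, with $\tau_1>|\tau_0|+1$, on whose boundary $|\sin\eta|\ge\xi_c|e^{\pm i\theta\eta}|$ for both signs. Put $b_c=\xi_c/|\Delta|$. For $b<b_c$, Eq.~\ref{Done} gives $|D_n-\sin\eta|\le(b/b_c)|\sin\eta|+o(1)$ on this boundary. Hence $\eta_n(w)$ is the only zero in the rectangle for $|w|\le\rho_n(b)$ and large $n$. By Eq.~\ref{rhoprop},
\begin{equation}
\label{onelower}
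R_n(v)/n\ge\rho_n(b_c)-o(1).
\end{equation}

For the opposite inequality let $\eta_0=\pi/2+i\tau_0$ and $\xi_0=\Xi(\eta_0)$, so that $|\xi_0|=\xi_c$. At $\eta_0$ one has $(\log\Xi)'=\cot\eta_0-i\theta=0$ and $(\log\Xi)''=-(1-\theta^2)$. Choose a real $t_n$ with $|t_n|\le\pi/u$ such that $\Delta b_ce^{i(\varphi-ut_n)}=\xi_0$, and set $w_n=t_n+i\rho_n(b_c)$. Then $|w_n|=\rho_n(b_c)+o(1)$. By Eq.~\ref{Done},
\begin{equation}
e^{-i\theta\eta}D_n(\eta,w_n+\zeta)\to\Xi(\eta)-\xi_0e^{-iu\zeta}
\end{equation}
uniformly for bounded $\eta$ and $\zeta$. For small $\zeta$ the limit has two zeros near $\eta_0$,
\begin{equation}
\eta=\eta_0\pm\left(\frac{2iu\zeta}{1-\theta^2}\right)^{1/2}+O(\zeta).
\end{equation}

Fix a small $\varepsilon>0$. On the circle $|\zeta|=\varepsilon$ these two zeros are simple, and they are exchanged after one circuit. For large $n$, Rouch\'e's theorem places exactly one zero of $D_n$ in a small disk around each of them, uniformly along the circle. The two zeros of $D_n$ are therefore exchanged as well. Near $\zeta=-i\varepsilon$ one of them lies inside the rectangle. The point $w_n-i\varepsilon$ belongs to $|w|<\rho_n(b)$ for some fixed $b<b_c$, so that zero is $\eta_n$. Thus $E_n$ is not single valued around the circle, and
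\begin{equation}
R_n(v)/n\le\rho_n(b_c)+\varepsilon+o(1).
\end{equation}
Since $\varepsilon$ is arbitrary, this and Eq.~\ref{onelower} give $R_n(v)=n\rho_n(b_c)+o(n)$. By Eq.~\ref{rho} this is Eq.~\ref{gensharp}.

\subsection{Several dominant points}

The lower bound in Eq.~\ref{gentie} follows from Eqs.~\ref{rhoprop} and \ref{small}. For the upper bound let $\mathcal M(\rho)$ be the maximum of $|E_n-n^2|$ on the circle $|w|=\rho<R_n(v)/n$.

Throughout its disk of convergence $E_n(z)$ is an eigenvalue, because the eigenvalues are the zeros of an entire function of $(E,z)$. Hence $|\im E_n|\le|z|\sup|v|$. This observation is the basis of the Meixner-Sch\"afke method \cite{MS,ADM}. The Borel-Carath\'eodory inequality then gives
\begin{equation}
\label{BC}
\mathcal M(\rho)\le2\rho(\rho+1)\,n\sup|v|\qquad\text{if }\rho+1<R_n(v)/n .
\end{equation}

At $w=i\rho_n(b)$ with $b$ small, Eqs.~\ref{Dn} and \ref{small} give
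\begin{equation}
\eta_n=bC_n+O(b^2)+o(1).
\end{equation}
Suppose that $|C_n|\ge c_0>0$, and recall that $E_n-n^2=2n\eta_n/\pi+\eta_n^2/\pi^2$. Write $\rho_i=\rho_n(b_i)$. One can fix $b_2$ so small that $\mathcal M(\rho_2)\ge c_0b_2n/\pi$ for large $n$. By Eq.~\ref{small} one can then fix $b_1<b_2$ so small that $\mathcal M(\rho_1)\le\mathcal M(\rho_2)/e$. By Eq.~\ref{rhoprop}, $\log(\rho_2/\rho_1)=O(1/\log n)$.

Hadamard's three-circles theorem states that $\log\mathcal M$ is a convex function of $\log\rho$. For $\rho_2\le\rho\le2\rho_2$ with $\rho+1<R_n(v)/n$ it gives
\begin{equation}
\log\mathcal M(\rho)\ge\log\mathcal M(\rho_2)+\frac{\log(\rho/\rho_2)}{\log(\rho_2/\rho_1)}\ge\log n+c_1(\rho-\rho_2)-O(1),
\end{equation}
with $c_1>0$ independent of $n$. By Eq.~\ref{BC} the left side is at most $\log n+O(\log\log n)$. Every such $\rho$ therefore satisfies $\rho-\rho_2=O(\log\log n)$. Hence $R_n(v)/n\le\rho_2+O(\log\log n)$, which proves Eq.~\ref{gentie}.

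\end{document}
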